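\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z_0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
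\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf Ergodicity in total variation for 2D Navier--Stokes equations\\ with a degenerate pure jump noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier--Stokes equations on the torus, at arbitrary viscosity, forced in as few as four Fourier modes by a pure jump subordinated Brownian motion. Peng, Zhai and Zhang [arXiv:2405.00414] proved that there is a unique invariant measure if the subordinator has infinite activity and an exponential moment. We prove, with no moment assumption, that the semigroup is strong Feller as soon as the Laplace exponent of the subordinator grows at least like $(\log\lambda)^p$ with $p>6$. An invariant measure then exists if and only if the jumps have a logarithmic moment. It attracts every solution in total variation, and the rate is exponential if and only if the jumps have a moment of some positive order. This covers isotropic $\alpha$-stable noise for all $\alpha\in(0,2)$. A logarithmic growth condition cannot be avoided. For growth of order $(\log\lambda)^p$ with $p\le1$ the strong Feller property fails, and for $p<1$ the law of a generic solution is singular with respect to the invariant measure at all times.
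\end{abstract}

\section{Introduction and Main results}

\subsection{Introduction}

A turbulent fluid is usually modelled by a force that acts on a few large scales and reaches the others through the nonlinearity. For the 2D Navier--Stokes equations with such a force, unique ergodicity was proved by Hairer and Mattingly \cite{HM} for white noise. Exponential mixing in weak metrics is known for bounded degenerate noise \cite{KNS} and, more recently, for unbounded noise localised in space \cite{LXZ,Zhao}.

For pure jump noise, invariant measures under stable forcing were constructed in \cite{DXZ}, and the accessibility of the rest state was proved in \cite{WYZZ}. The work closest to ours is that of Peng, Zhai and Zhang \cite{PZZ}. Their noise is a Brownian motion time-changed by a subordinator $S$ whose L\'evy measure satisfies
\begin{equation}\label{PZZcond}
\nu_S((0,\infty))=\infty,\qquad \int_0^\infty(e^{\zeta u}-1)\,\nu_S(\dd u)<\infty\quad\text{for some }\zeta>0 .
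\end{equation}
They prove the e-property and deduce that there is a unique invariant measure. Their theorem excludes stable noise, and it says nothing about convergence to equilibrium. We ask when the law of the solution converges in total variation, and how fast. The answer depends on the small jumps and on the large jumps in separate ways.

In terms of the vorticity $w$, the system on $\mathbb T^2=[-\pi,\pi]^2$ is
\begin{equation}\label{NS}
\dd w_t=\big(\nu\Delta w_t+B(w_t,w_t)\big)\dd t+\dd\eta_t,\qquad B(u,v)=-(\mathcal Ku\cdot\nabla)v .
\end{equation}
Here $\nu>0$ is arbitrary and $\mathcal K$ is the Biot--Savart operator, $\mathcal Ke^{ik\cdot x}=-ik^\perp|k|^{-2}e^{ik\cdot x}$ with $k^\perp=(-k_2,k_1)$. To give an idea of the result, take
\[
\eta_t=b_1\sin(x_1)L^1_t+b_2\cos(x_1)L^2_t+b_3\sin(x_1+x_2)L^3_t+b_4\cos(x_1+x_2)L^4_t,
\]
where $b_i\ne0$ and $L_t=W_{S_t}$. If $L$ is an isotropic $\alpha$-stable process, $0<\alpha<2$, then \eqref{NS} is strong Feller and exponentially ergodic in total variation. Now let
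\begin{equation}\label{logfamily}
\nu_S(\dd u)=u^{-1}\big(\log\tfrac1u\big)^{p-1}\one_{\{0<u<1/2\}}\,\dd u,\qquad p>0 .
\end{equation}
All these measures satisfy \eqref{PZZcond}, so there is a unique invariant measure $\mu^*$. For $p>6$ the law of every solution converges to $\mu^*$ exponentially fast in total variation. For $p<1$ and generic initial data, the total variation distance to $\mu^*$ equals $1$ at all times. The general statement is Theorem \ref{main}.

As in \cite{Zh,PZZ}, we apply Malliavin calculus to $W$ with $S$ frozen, and we use the regularised control of \cite{HM}. The other main points are the following.

\begin{itemize}
\item The non-degeneracy of the Malliavin matrix in \cite{PZZ} is qualitative. We need to control the modes $|k|\le N$ at a cost much smaller than $e^{N^2}$, although the jumps available in a short time may be extremely small. The logarithm of the determinant of the reduced Malliavin matrix is monotone in time, so there is a short block on which it hardly grows. (This use of the determinant is familiar in stochastic regression \cite{LW}.) The directions that typical noise produces in this block are then already controlled. We extend this property by analytic continuation from typical noise to step controls, and read off all low Fourier modes as Taylor coefficients.

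\item We alternate control and dissipation on intervals of summable length, in the manner of Lebeau and Robbiano \cite{LR}. On each interval we use a different Galerkin approximation, and spatial analyticity makes the errors summable. The whole argument takes place in an arbitrarily short time, so large jumps play no role in it.

\item If the small jumps are sparse, the noise has less metric entropy than the image of a ball of initial data under the flow. This gives the singularity result.

\item A combination of energy and enstrophy shows that the fluid needs a time of order at least $\log u$ to recover from a jump of $S$ of size $u$. This gives the necessity of the moment conditions.
\end{itemize}

Unique ergodicity under degenerate pure jump noise has also been obtained for the Boussinesq, magnetohydrodynamic and strongly damped wave equations \cite{HPWZ,WZH,ZH}; see \cite{SXX} for an earlier coupling approach to other equations. The strong Feller property of degenerate finite-dimensional equations with subordinated noise is studied in \cite{DPSZ}, and an approach to the strong Feller property by the moment method is given in \cite{LX}. The necessary condition that we find is the Hartman--Wintner condition, known from the study of densities of L\'evy processes \cite{HW,KS}.

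\subsection{Main results}

Let $H$ be the space of real mean-zero functions in $L^2(\mathbb T^2)$, with the norm $\|\cdot\|$ given by the normalised Lebesgue measure. For $k\in\Z^2_*=\Z^2\setminus\{0\}$, let $e_k=\sin(k\cdot x)$ if $k_2>0$, or if $k_2=0$ and $k_1>0$. Let $e_k=\cos(k\cdot x)$ otherwise. Fix a finite set $\cZ\subset\Z^2_*$ with $d\ge1$ elements and non-zero constants $b_k$, $k\in\cZ$. Let $(\theta_k)_{k\in\cZ}$ be the canonical basis of $\R^d$ and define $Q:\R^d\to H$ by $Q\theta_k=b_ke_k$. The noise is
\[
\eta_t=QL_t,\qquad L_t=W_{S_t},
\]
where $W$ is a standard Brownian motion in $\R^d$ and $S$ is an independent pure jump subordinator with L\'evy measure $\nu_S$. Its Laplace exponent is
\[
\Phi(\lambda)=\int_0^\infty(1-e^{-\lambda u})\,\nu_S(\dd u),\qquad \E e^{-\lambda S_t}=e^{-t\Phi(\lambda)} .
\]
We write $P_t(w_0,\cdot)$ for the transition probabilities of \eqref{NS}, and $\|\mu-\mu'\|_\TV=\sup_A|\mu(A)-\mu'(A)|$. Invariant measures are always probability measures. The first condition below is that of \cite{HM,PZZ}.

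\begin{condition}\label{C1}
The set $\cZ$ satisfies $\cZ=-\cZ$, generates the group $\Z^2$, and contains two non-parallel vectors of different lengths.
\end{condition}

\begin{condition}\label{C2}
There is $p>6$ such that $\Phi(\lambda)\ge(\log\lambda)^p$ for all large $\lambda$.
\end{condition}

\begin{remark}\label{examples}
$\Phi(\lambda)$ is comparable to $\int(1\wedge\lambda u)\,\nu_S(\dd u)$, so Condition \ref{C2} concerns only the small jumps. For \eqref{logfamily} one has $\Phi(\lambda)\asymp(\log\lambda)^p$. For $\alpha$-stable noise, $\Phi(\lambda)=c\lambda^{\alpha/2}$. For the examples $\nu_S(\dd u)=u^{-1-\alpha/2}\one_{\{u\le\aleph\}}\dd u$, $\alpha\in[0,2)$, of \cite{PZZ}, one has $\Phi(\lambda)\asymp\lambda^{\alpha/2}$ if $\alpha>0$ and $\Phi(\lambda)\asymp\log\lambda$ if $\alpha=0$.
\end{remark}

The main theorem rests on three propositions.

\begin{proposition}[Strong Feller property]\label{SF}
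Under Conditions \ref{C1} and \ref{C2}, for every $t>0$ the map $w_0\mapsto P_t(w_0,\cdot)$ is uniformly continuous in total variation on bounded subsets of $H$.
\end{proposition}

\begin{proposition}[Singularity]\label{SING}
Let $\kappa=\liminf_{\lambda\to\infty}\Phi(\lambda)/\log\lambda$.
\begin{itemize}
\item[(1)] If $\kappa<\infty$, then $P_t$ is not strong Feller for any sufficiently small $t>0$.
\item[(2)] If $\kappa=0$, then for every $t>0$ and every probability measure $\mu$ on $H$, the set $\{w_0:P_t(w_0,\cdot)\perp\mu\}$ is a dense $G_\delta$ subset of $H$.
\end{itemize}
\end{proposition}

We use two conditions on the large jumps:
\begin{gather}
\int_1^\infty\log u\;\nu_S(\dd u)<\infty,\label{logmom}\\
\int_1^\infty u^q\,\nu_S(\dd u)<\infty\quad\text{for some }q\in(0,1].\label{powmom}
\end{gather}
They are equivalent to $\E\log(1+S_1)<\infty$ and $\E S_1^q<\infty$, respectively \cite[Theorem 25.3]{Sato}.

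\begin{proposition}[Return times]\label{RET}
Let $w_0\in H$, $R>0$ and $\sigma_R=\min\{n\in\{1,2,\dots\}:\|w_n\|\le R\}$. If $\E\sigma_R<\infty$, then \eqref{logmom} holds. If $\E r^{\sigma_R}<\infty$ for some $r>1$, then \eqref{powmom} holds.
\end{proposition}

\begin{theorem}\label{main}
Let $\nu>0$ and assume Condition \ref{C1}.

\smallskip\noindent
{\rm(A)} Under Condition \ref{C2}, $P_t$ is strong Feller for all $t>0$ and there is at most one invariant measure. Moreover:
\begin{itemize}
\item[(1)] An invariant measure $\mu^*$ exists if and only if \eqref{logmom} holds. In that case $\|P_t(w_0,\cdot)-\mu^*\|_\TV\to0$ as $t\to\infty$ for every $w_0\in H$.
\item[(2)] This convergence is exponentially fast, uniformly on bounded sets, if and only if \eqref{powmom} holds. In that case there are $C,c>0$ such that
\[
\|P_t(w_0,\cdot)-\mu^*\|_\TV\le C(1+\|w_0\|^{2q})\,e^{-ct},\qquad w_0\in H,\ t\ge0 .
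\]
\end{itemize}
{\rm(B)} If $P_t$ is strong Feller for all $t>0$, then $\Phi(\lambda)/\log\lambda\to\infty$. If $\liminf_{\lambda\to\infty}\Phi(\lambda)/\log\lambda=0$ and $\mu^*$ is invariant, then for $w_0$ in a dense $G_\delta$ set, $\|P_t(w_0,\cdot)-\mu^*\|_\TV=1$ for all $t\ge0$.
\end{theorem}

\begin{remark}
In the family of examples of \cite{PZZ} recalled in Remark \ref{examples}, the semigroup is thus strong Feller if and only if $\alpha>0$. The conditions on the large jumps are optimal. The condition on the small jumps is optimal only up to the power of the logarithm. For \eqref{logfamily} we do not decide the strong Feller property when $1<p\le6$, nor convergence in total variation when $1\le p\le6$. When Condition \ref{C2} fails, we add nothing to the uniqueness statement of \cite{PZZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The distance $\|P_t(w_0,\cdot)-\mu^*\|_\TV$ is non-increasing in $t$ when $\mu^*$ is invariant. So (B) follows from Proposition \ref{SING}, on intersecting the sets in (2) over integer $t$.

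For (A) we use the following facts from \cite{MT} about a $\psi$-irreducible aperiodic Markov kernel $P$ on a Polish space. Recall that a set $D$ is small if, for some $n$, the measures $P^n(y,\cdot)$, $y\in D$, have a common non-zero minorant.
\begin{itemize}
\item[(a)] The space is a countable union of small sets, and there is at most one invariant measure (Propositions 5.2.4 and 10.1.1, Theorem 10.4.4).
\item[(b)] Let $D$ be small and let $V\ge0$ be finite, and bounded on $D$. If $PV\le V-c+C\one_D$ with $c>0$, then an invariant measure $\mu^*$ exists and $\|P^n(y,\cdot)-\mu^*\|_\TV\to0$ for all $y$ (Theorems 11.3.4 and 13.3.3). If $V\ge1$ and $PV\le(1-c)V+C\one_D$, this distance is at most $C'V(y)e^{-c'n}$ (Theorem 15.0.1).
\item[(c)] Let $\mu^*$ be invariant, let $D$ be small with $\mu^*(D)>0$, and let $\sup_{y\in D}|P^n(y,D)-\mu^*(D)|$ decay exponentially. Then, from some initial point, the return time to $D$ has an exponential moment (Theorems 15.0.1 and 15.2.6).
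\end{itemize}
Since $S$ has no drift, $\PP(S_t\le\eps)>0$ for all $t,\eps>0$. Lemma \ref{moments} below then shows that, for all $R,r>0$ and all large $t$,
\[
\inf_{\|w_0\|\le R}\PP(\|w_t\|\le r)>0 .
\]
Put $\psi=P_1(0,\cdot)$. If $\psi(A)>0$, then $P_1(\cdot,A)\ge\psi(A)/2$ near $0$ by Proposition \ref{SF}. Hence $\inf_{\|w_0\|\le R}P_n(w_0,A)>0$ for all large $n$, and $P_1$ is $\psi$-irreducible and aperiodic. By (a) we may take $A$ small, and it follows that every ball is small. Uniqueness follows from (a). If $\mu^*$ is invariant for $P_1$, then so is $P_t^*\mu^*$, and therefore $\mu^*$ is invariant for the semigroup.

Assume \eqref{logmom} and let $V(y)=\log(1+\|y\|^2)$. By Lemma \ref{moments} and Jensen's inequality,
\[
P_1V(y)-V(y)\le\E\log\frac{1+e^{-2\nu}\|y\|^2+\fB S_1}{1+\|y\|^2},\qquad \fB=\sum_{k\in\cZ}\|Q\theta_k\|^2 .
\]
The right side is bounded and tends to $-2\nu$ as $\|y\|\to\infty$, so (b) applies. Under \eqref{powmom}, the function $V(y)=1+\|y\|^{2q}$ satisfies $P_1V\le e^{-2\nu q}V+1+\fB^q\E S_1^q$, and the second part of (b) applies.

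Conversely, let $\mu^*$ be invariant and let $D=\{\|y\|\le R\}$ have positive measure. By Kac's lemma $\int_D\E_y\sigma_R\,\mu^*(\dd y)\le1$, so Proposition \ref{RET} gives \eqref{logmom}. If the convergence is exponential uniformly on $D$, then (c) and Proposition \ref{RET} give \eqref{powmom}.
\end{proof}

Section \ref{S2} collects estimates for the solution and for its Galerkin approximations. Section \ref{S3} contains the estimate of the Malliavin matrix. Propositions \ref{SF}, \ref{SING} and \ref{RET} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}. Two lemmas of potential theory are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Notations}

The letters $C,c$ denote positive constants that may change from line to line and may depend on $\nu$, $Q$ and $\nu_S$. The symbols $\E^W$ and $\PP^W$ refer to integration over $W$ with $S$ fixed. Let $E_k=e^{ik\cdot x}$. For $u=\sum u_kE_k$ let $\|u\|_\alpha^2=\sum|k|^{2\alpha}|u_k|^2$ be the norm of $H^\alpha$, and let $|\nabla|=(-\Delta)^{1/2}$. Let $\mathsf P_N$ be the orthogonal projection onto $H_N=\operatorname{span}\{e_k:|k|\le N\}$. Linear and bilinear maps are extended complex-linearly to complexified spaces, which carry Hermitian norms.

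Put $T_q=B(E_q,\cdot)+B(\cdot,E_q)$. Since $B(E_q,E_k)=-(q^\perp\cdot k)|q|^{-2}E_{q+k}$,
\begin{equation}\label{bracket}
B(E_q,E_q)=0,\qquad T_qE_k=(q^\perp\cdot k)\big(|k|^{-2}-|q|^{-2}\big)E_{q+k}.
\end{equation}
For $\rho\ge0$ and $t>0$ we have
\begin{equation}\label{bilinear}
\|e^{\rho|\nabla|}B(u,v)\|_{-3/2}\le C\|e^{\rho|\nabla|}u\|\,\|e^{\rho|\nabla|}v\|,\qquad
\|e^{\nu t\Delta}u\|\le Ct^{-3/4}\|u\|_{-3/2}.
\end{equation}
To see the first bound, note that $|B(u,v)_k|\le|k|\sum_q|q|^{-1}|u_q||v_{k-q}|$. The sequence $|q|^{-1}|u_q|$ lies in $\ell^{5/4}$, so the convolution lies in $\ell^{10/3}$, while $|k|^{-1/2}$ lies in $\ell^5$. The weights are handled by the triangle inequality.

\subsection{A priori estimates on the solutions}

Let $\omega$ be a c\`adl\`ag path in $\R^d$ with $\omega_0=0$. Equation \eqref{NS} with $\eta=Q\omega$ has a unique solution $w_t(w_0,\omega)$. By the energy estimate for $w-Q\omega$, the quantity $\sup_{s\le t}\|w_s\|^2+\int_0^t\|w_s\|_1^2\dd s$ is bounded when $t$, $\|w_0\|$ and $\sup_{s\le t}|\omega_s|$ are bounded; see \cite[Appendix A]{PZZ}. The solution satisfies
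\begin{equation}\label{mild}
w_t=e^{\nu t\Delta}w_0+\int_0^te^{\nu(t-s)\Delta}B(w_s,w_s)\,\dd s+Q\omega_t+\nu\int_0^te^{\nu(t-s)\Delta}\Delta Q\omega_s\,\dd s .
\end{equation}
Parts (2) and (3) of the next lemma are versions of the analyticity estimate of \cite{FT} and of the backward uniqueness estimate of \cite{BT}.

\begin{lemma}\label{pathwise}
For every $A\ge1$ there are positive constants $C_A,R_A,T_A$ with the following properties. Let $t,\|w_0\|,\|w_0'\|\le A$, and let $|\omega|,|\omega'|\le A$ on $[0,t]$.
\begin{itemize}
\item[(1)] $\|w_t(w_0,\omega)-w_t(w_0',\omega')\|\le C_A\big(\|w_0-w_0'\|+|\omega_t-\omega_t'|+\|\omega-\omega'\|_{L^8(0,t)}\big)$.
\item[(2)] If $t\le T_A$, then $\|e^{\nu t|\nabla|/2}w_t(w_0,\omega)\|\le R_A$.
\item[(3)] If $w_0-w_0'\in H_N$, then $\|w_t(w_0,\omega)-w_t(w_0',\omega)\|\ge C_A^{-1}e^{-C_AtN^2}\|w_0-w_0'\|$.
\end{itemize}
\end{lemma}

\begin{proof}
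(1) Let $D(t)$ be the left side and let $a(t)=\|w_0-w_0'\|+|\omega_t-\omega'_t|+\|\omega-\omega'\|_{L^1(0,t)}$. By \eqref{bilinear} and \eqref{mild}, $D(t)\le Ca(t)+C\int_0^t(t-s)^{-3/4}D(s)\dd s$. The singular Gronwall lemma allows us to replace $D(s)$ by $a(s)$, with a larger constant. Now use that $s^{-3/4}\in L^{8/7}(0,A)$.

(2) We have $e^{\nu(t-s)|k|/2}e^{-\nu(t-s)|k|^2}\le e^{-\nu(t-s)|k|^2/2}$. By \eqref{bilinear}, for $R_A$ large and then $T_A$ small, the right side of \eqref{mild} is a contraction of the ball of radius $R_A$ for the norm $\sup_{s\le t}\|e^{\nu s|\nabla|/2}w_s\|$. Its fixed point is $w$, because bounded solutions of \eqref{mild} are unique by the argument in (1).

(3) The difference $\xi=w-w'$ solves $\dot\xi=\nu\Delta\xi+g$ with $g=B(w,\xi)+B(\xi,w')$. Since $\|\mathcal Ku\|_{L^\infty}\le C\|u\|_1$, we have $\|g\|\le b\|\xi\|_1$, where $b=C(\|w\|_1+\|w'\|_1)$ is bounded in $L^2(0,t)$. In particular $\xi\in C([0,t];H^1)\cap L^2(0,t;H^2)$. As long as $\xi\ne0$, the quotient $\varrho=\|\xi\|_1^2/\|\xi\|^2$ satisfies
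\[
\tfrac12\dot\varrho\,\|\xi\|^2=-\nu\|(\Delta+\varrho)\xi\|^2-\langle g,(\Delta+\varrho)\xi\rangle\le\frac{b^2\varrho}{4\nu}\|\xi\|^2 .
\]
Hence $\varrho\le CN^2$. Finally, $\frac{\dd}{\dd t}\log\|\xi\|\ge-\nu\varrho-b\sqrt\varrho\ge-2\nu\varrho-b^2/(4\nu)$. This gives the bound, and it shows that $\xi$ does not vanish if $\xi_0\neq0$.
\end{proof}

\begin{lemma}\label{moments}
For almost every path of $S$ and all $t\ge0$,
\[
\E^W\|w_t\|^2\le e^{-2\nu t}\|w_0\|^2+\fB S_t,\qquad \E^W\|w_t\|^4\le C(\|w_0\|^2+S_t)^2 .
\]
\end{lemma}

\begin{proof}
For fixed $S$, the process $L$ is a purely discontinuous Gaussian martingale, and It\^o's formula gives
\[
\dd\|w_t\|^2=-2\nu\|w_t\|_1^2\,\dd t+2\langle w_{t-},Q\,\dd L_t\rangle+\dd[QL]_t,\qquad [QL]_t=\sum_{s\le t}\|Q(L_s-L_{s-})\|^2 .
\]
Since $\E^W[QL]_t=\fB S_t$, the first bound follows. The stochastic integral then has second moment at most $C(\|w_0\|^2+S_t)S_t$, and $\E^W[QL]_t^2\le CS_t^2$ by Minkowski's inequality. This gives the second bound.
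\end{proof}

\subsection{Elements of Malliavin calculus}\label{SS23}

Malliavin calculus will be applied only to a truncated equation. Fix $R\ge1$. From here to the end of Section \ref{S4}, constants may depend on $R$, but not on the truncation level $K\ge\max_{k\in\cZ}|k|$. Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $[0,(R+3)^2]$. Put $\cN(y)=\chi(\|y\|^2)\mathsf P_KB(y,y)$ and consider
\begin{equation}\label{Gal}
\dd X_t=\big(\nu\Delta X_t+\cN(X_t)\big)\dd t+Q\,\dd L_t,\qquad X_0\in H_K .
\end{equation}
Let $J_{s,t}$ be the derivative of $X_t$ with respect to $X_s$, and let $\gamma_a=\inf\{t:S_t\ge a\}$. Note that $\gamma_a\le t$ if and only if $a\le S_t$. For fixed $S$, $X_t$ is a smooth function of the path of $W$, and its Malliavin derivative is $\cD_aX_t=J_{\gamma_a,t}Q\,\one_{\{a\le S_t\}}$. As in \cite{PZZ}, define
\[
\cA_sv=\int_0^{S_s}J_{\gamma_a,s}Qv(a)\,\dd a\quad\big(v\in L^2(0,S_s;\R^d)\big),\qquad \cM_s=\cA_s\cA_s^* .
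\]

\begin{lemma}\label{galerkin}
For $0\le s\le t\le1$ and $a>0$,
\begin{gather}
\|X_t\|\le\|X_0\|+Ct^{1/4}+C\sup_{r\le t}|L_r|,\label{Xbound}\\
\|J_{s,t}-e^{\nu(t-s)\Delta}\|\le C(t-s)^{1/4},\qquad\|\cD_aJ_{s,t}\|\le C,\qquad\|J_{s,t}^{-1}\|\le e^{CK^2(t-s)} .\label{Jbound}
\end{gather}
Moreover, there is $c>0$ with the following property. Let $w$ solve \eqref{NS} on an interval $[t_1,t_2]$ of length at most $c$, with $\|w_t\|\le R$ and $\|w_t-\mathsf P_Kw_t\|\le\eps$ there. If $X$ solves \eqref{Gal} with the same noise and $X_{t_1}=\mathsf P_Kw_{t_1}$, then $\|X_{t_2}-w_{t_2}\|\le2\eps$.
\end{lemma}

\begin{proof}
By \eqref{bilinear}, the map $\cN:H\to H^{-3/2}$ and its first two derivatives are bounded, uniformly in $K$. The mild form of \eqref{Gal} gives \eqref{Xbound}. The first two bounds in \eqref{Jbound} follow by differentiating the mild form once and twice and applying the singular Gronwall lemma. The third holds because $\nu\Delta+D\cN$ has norm at most $CK^2$ on $H_K$. For the last claim, write
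\[
X_t-\mathsf P_Kw_t=\int_{t_1}^te^{\nu(t-s)\Delta}\big(\cN(X_s)-\cN(w_s)\big)\dd s .
\]
Thus $\sup\|X-w\|\le\eps+C(t_2-t_1)^{1/4}\sup\|X-w\|$ on $[t_1,t_2]$.
\end{proof}

\section{The quantitative invertibility of the Malliavin matrix}\label{S3}

Conditions \ref{C1} and \ref{C2} are in force in this section and the next. We begin with three lemmas.

\begin{lemma}\label{lattice}
There are an integer $m\ge1$ and constants $C,c>0$, depending only on $\cZ$, with the following property. For every $k\in\Z^2_*$ there are $q_0,\dots,q_m\in\cZ$ and integers $j_1,\dots,j_m\ge0$, with sum $j\le C|k|$, such that
\[
T_{q_1}^{j_1}\cdots T_{q_m}^{j_m}E_{q_0}=\alpha_kE_k,\qquad|\alpha_k|\ge c^{\,j}.
\]
\end{lemma}

\begin{proof}
Call a step $k\to k+q$, with $q\in\cZ$, admissible if $q^\perp\cdot k\ne0$ and $|k|\ne|q|$. For admissible steps the coefficient in \eqref{bracket} is bounded away from zero. So we need an admissible path from $\cZ$ to $k$ that has length $O(|k|)$ and consists of a bounded number of straight runs. Under Condition \ref{C1}, every $k\in\Z^2_*$ is the end of some admissible path from $\cZ$ \cite[Proposition 4.4]{HM}. This settles any finite set of $k$.

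Fix non-parallel $a,b\in\cZ$. Fix an integer $r\ge1$ such that $|ya+zb|>\max_{q\in\cZ}|q|$ whenever $\max(|y|,|z|)\ge r$. Write $k=ya+zb$ with $y,z\in\R$. After changing the signs and the order of $a,b$, we may assume $y\ge z\ge0$. Outside a finite set of $k$ we have $y\ge r$. The point
\[
k'=k+(r-\lfloor y\rfloor)a+(r-\lfloor z\rfloor)b
\]
lies in a fixed finite subset of $\Z^2_*$. From $k'$ take $\lfloor y\rfloor-r$ steps $a$, and then go to $k$ by steps $b$ or by steps $-b$. The $b$-coordinate is at least $r$ during the first run, and the $a$-coordinate is at least $r$ during the second. So all these steps are admissible.
\end{proof}

Let $U$ be a continuous real function on an open subset of a complex Hilbert space. We call $U$ \emph{plurisuperharmonic} if $U\circ f$ is superharmonic for every holomorphic map $f$ from a planar domain into that set. An example is $-\log(1+\|G\|^2)$, where $G$ is a holomorphic map into a finite-dimensional Hermitian space. The next lemma is a dimension-free estimate in the spirit of \cite{CW,NSV}. The one after it is a standard weak Harnack inequality. Both are proved in the Appendix. Put $I_l=\{2^l,\dots,2^{l+1}-1\}$ for $l\ge0$.

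\begin{lemma}\label{gauss}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Let $\cE$ be a complex Hilbert space. Let $U:\cE\to[0,1]$ be plurisuperharmonic in the open unit ball and zero outside it. Suppose that $\psi_i\in\cE$, $\|\psi_i\|\le\eps_0/i$ for $i\ge1$, and
\[
\E\,U\Big(\sum_ig_i\psi_i\Big)\ge\frac12,
\]
where the $g_i$ are independent real standard Gaussian variables. Let $V_l=\sum_{i\in I_l}c_i\psi_i$ with $c_i\in\C$, $|c_i|\le1$. If $\sum_l2^{l/4}\|V_l\|\le\frac12$, then $U(\sum_lV_l)\ge\frac1{40}$.
\end{lemma}

\begin{lemma}\label{harnack}
For every $m$ there is $c_m>0$ such that every plurisuperharmonic $U\ge0$ on $\{t\in\C^{m+1}:\max|t_i|<3\}$ satisfies $U(t)\ge c_m\int_{[0,1]^{m+1}}U$ whenever $\max|t_i|\le1$.
\end{lemma}

Since $p>6$, we can fix $\delta\in(0,\frac16)$ with $p(\frac12-3\delta)>3+6\delta$. For a large integer $n$ set
\begin{equation}\label{param}
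\begin{gathered}
\beta=e^{-2n},\qquad K=n^{1+\delta},\qquad N=n^{1/2+2\delta},\qquad\tau=n^{-1-3\delta},\\
M=\lceil n^{2+3\delta}\rceil,\qquad h=\tau/M,\qquad\lambda=\exp(n^{1/2-3\delta}),\qquad\bar h=1/\Phi(\lambda).
\end{gathered}
\end{equation}
Then
\begin{equation}\label{rel}
K^2\tau=N\log\lambda=n^{1-\delta},\qquad N^2\tau=n^\delta,\qquad h\le n^{-3-6\delta},\qquad c/\lambda\le\bar h=o(h).
\end{equation}
The relation $\bar h=o(h)$ is the only use of Condition \ref{C2}. Consider \eqref{Gal} with this $K$, and let
\[
\cR_s=\beta(\cM_s+\beta)^{-1},\qquad\text{so that}\quad\|\cR_s\|\le1 .
\]

\begin{proposition}\label{key}
There is a sequence $\eps_n\to0$ such that, for every $X_0\in H_K$ with $\|X_0\|\le R$, there is a deterministic time $s\in[0,\tau]$ with $\E\|\mathsf P_N\cR_s\|\le\eps_n$.
\end{proposition}

\begin{proof}
All $o(\cdot)$ terms refer to $n\to\infty$ and are uniform in $X_0$. From Step 2 on, they are also uniform in the frozen past.

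\medskip\noindent\emph{Step 1. The choice of $s$.}
Let $\cF_s$ be generated by $S$ up to time $s$ and $W$ up to time $S_s$. Define the adapted non-decreasing processes
\[
\cC_s=\int_0^{S_s\wedge2}J_{0,\gamma_a}^{-1}QQ^*(J_{0,\gamma_a}^{-1})^*\,\dd a,\qquad\Psi_s=\log\det(I+\cC_s/\beta).
\]
By \eqref{Jbound}, $\|\cC_\tau\|\le Ce^{CK^2\tau}$. Since $\dim H_K\le CK^2$, we get $0=\Psi_0\le\Psi_\tau\le CK^2n$. Hence there is $s\in\{0,h,\dots,(M-1)h\}$ with
\[
\E(\Psi_{s+h}-\Psi_s)\le CK^2n/M\le Cn^{1-\delta}.
\]
By Markov's inequality and \eqref{Xbound}, the event
\[
\mathcal G=\big\{S_s\le1,\ \ \|X_s\|\le R+1,\ \ \E[\Psi_{s+h}-\Psi_s\,|\,\cF_s]\le n^{1-\delta/2}\big\}\in\cF_s
\]
has probability $1-o(1)$. It suffices to prove that $\|\mathsf P_N\cR_s\|=o(1)$ on $\mathcal G$.

We freeze a past in $\mathcal G$. The processes $S'_t=S_{s+t}-S_s$ and $W'_a=W_{S_s+a}-W_{S_s}$ form a copy of $(S,W)$ independent of $\cF_s$. Put $L'=W'\circ S'$. On the complexification of $H_K$ we now have the fixed norm
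\[
|z|_*=\|(\cC_s+\beta)^{-1/2}J_{0,s}^{-1}z\|\le e^{n+CK^2\tau}\|z\| .
\]
On $\mathcal G$ we have $J_{0,s}(\cC_s+\beta)J_{0,s}^*=\cM_s+\beta J_{0,s}J_{0,s}^*\le4(\cM_s+\beta)$ for large $n$. Therefore
\begin{equation}\label{Rz}
\|\cR_sz\|^2\le\beta\langle(\cM_s+\beta)^{-1}z,z\rangle\le4e^{-2n}|z|_*^2 .
\end{equation}
So it is enough to find $c_0>0$, independent of $n$, such that
\begin{equation}\label{goal}
|E_k|_*\le e^{(1-c_0)n+o(n)}\qquad\text{for all }0<|k|\le N .
\end{equation}
Indeed, $\cR_s$ is symmetric, so \eqref{Rz} and \eqref{goal} give $\|\mathsf P_N\cR_s\|=\|\cR_s\mathsf P_N\|\le CNe^{-c_0n+o(n)}$.

\medskip\noindent\emph{Step 2. A plurisuperharmonic function of the noise.}
Let $F(y)=\nu\Delta y+\mathsf P_KB(y,y)$. This is a polynomial map with $\|F(y)\|+\|DF(y)\|+\|D^2F\|\le CK^2(1+\|y\|^2)$. Let $\cE=L^2(0,h;\C^d)$, with the norm $\|\omega\|_\cE^2=n^3\int_0^h|\omega_t|^2\dd t$. For $\|\omega\|_\cE<1$ consider, on $[0,h]$, the system
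\begin{equation}\label{control}
\dot Y=F(Y+Q\omega),\qquad\dot G=-G\,DF(Y+Q\omega),\qquad Y_0=X_s,\quad G_0=I .
\end{equation}
We have $K^2\int_0^h(1+|\omega_t|^2)\dd t=o(1)$. So for large $n$ the Picard iterates converge uniformly, $\|Y_t-X_s\|\le1$, $\|G_t\|\le2$, and $G_t(\omega)$ is holomorphic in $\omega$. There is a deterministic $n'=n+o(n)$ such that
\[
\Theta(G):=1-\frac1{2n'}\log\Big(1+\sum_{k\in\cZ}|GQ\theta_k|_*^2\Big)\in[0,1]\qquad\text{whenever }\|G\|\le2 .
\]
For $r\in[0,h]$ put $U_r(\omega)=\Theta(G_r(\omega))$ in the open unit ball of $\cE$, and $U_r=0$ outside. Then $U_r$ is plurisuperharmonic in that ball.

Next we choose observation times. Let $\Pi$ be a Poisson point process of intensity $\lambda$ on $(0,\infty)$, independent of everything else. The process
\[
t\mapsto\#(\Pi\cap(0,S'_t])=\#\{a\in\Pi:\gamma'_a\le t\},\qquad\gamma_a'=\inf\{t:S_t'\ge a\},
\]
is an integer-valued L\'evy process, and it is zero at time $t$ with probability $e^{-t\Phi(\lambda)}$. Let $r_0<r_1<\cdots$ be its jump times. The gaps $t_0=r_0$, $t_i=r_i-r_{i-1}$ are thus independent exponential variables with mean $\bar h$. With $m$ as in Lemma \ref{lattice}, the event
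\[
\Omega'=\Big\{S'_h\le1,\ \ r_m\le h,\ \ \sup_{t\le h}\|QL'_t\|\le1\Big\}
\]
has probability $1-o(1)$, by \eqref{rel}. On $\Omega'$ we have $\|L'\|_\cE<1$ and $\|Y_t(L')+QL'_t\|\le R+3$. So the cut-off is inactive, $X_{s+t}=Y_t(L')+QL'_t$, and $G_t(L')=J_{s,s+t}^{-1}$.

Let $\Xi(r)=\sum_{k\in\cZ}|J_{s,s+r}^{-1}Q\theta_k|_*^2$. We apply the inequality $\det(I+D)\ge1+\operatorname{tr}D$, valid for $D\ge0$, to $D=(\cC_s+\beta)^{-1/2}(\cC_{s+h}-\cC_s)(\cC_s+\beta)^{-1/2}$. On $\{S_h'\le1\}$ it gives
\[
\Psi_{s+h}-\Psi_s\ge\log\Big(1+\int_0^{S'_h}\Xi(\gamma'_a)\,\dd a\Big).
\]
If $r_m\le h$, then $\Xi(r_m)\le\sum_{a\in\Pi,\,a\le S_h'}\Xi(\gamma_a')$. The mean of this sum over $\Pi$ is $\lambda\int_0^{S_h'}\Xi(\gamma_a')\dd a$. By Jensen's inequality and the definition of $\mathcal G$,
\[
\E\big[\one_{\Omega'}\log(1+\Xi(r_m))\big]\le\log\lambda+n^{1-\delta/2}=o(n).
\]
Thus $\E[\one_{\Omega'}U_{r_m}(L')]=1-o(1)$. Consequently, with probability $1-o(1)$ the pair $(S',\Pi)$ satisfies
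\begin{equation}\label{goodpair}
S'_h\le1,\qquad r_m\le h,\qquad\E^{W'}U_{r_m}(W'\circ S')\ge\tfrac12 .
\end{equation}

\medskip\noindent\emph{Step 3. From the noise to step controls.}
The functions $a\mapsto\sqrt2\cos((j-\frac12)\pi a)\theta_k$, with $j\ge1$ and $k\in\cZ$, form an orthonormal basis of $L^2(0,1;\R^d)$. List them as $\dot\phi_1,\dot\phi_2,\dots$ in order of increasing $j$, and let $\phi_i$ be the primitives vanishing at $0$. Then $|\dot\phi_i|\le\sqrt2$ and $|\phi_i|\le C/i$. Fix $S'$ with $S'_h\le1$ and put $\psi_i=\phi_i\circ S'\in\cE$. Then
\[
W'\circ S'=\sum_ig_i\psi_i,\qquad\|\psi_i\|_\cE\le C(n^3h)^{1/2}/i\le\eps_0/i,
\]
with independent standard Gaussian variables $g_i$.

Step functions can be expanded in the same vectors. For $b\in[0,1]$ we have $\theta_k\one_{\{a\le b\}}=\sum_i(\theta_k\cdot\dot\phi_i(a))\phi_i(b)$ in $L^2(\dd a)$. Taking $b=S'_t$ and using dominated convergence in $t$, we get
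\begin{equation}\label{stepexp}
\theta_k\one_{[\gamma'_a,\infty)}=\sum_{l\ge0}V_{l,k}(a)\quad\text{in }L^2((0,1),\dd a;\cE),\qquad V_{l,k}(a)=\sum_{i\in I_l}(\theta_k\cdot\dot\phi_i(a))\psi_i .
\end{equation}
By orthogonality, $\int_0^1\|V_{l,k}(a)\|_\cE^2\,\dd a\le\sum_{i\in I_l}\|\psi_i\|_\cE^2\le2^{-l}$. So the function $\Gamma(a)=\sum_{l,k}2^{l/4}\|V_{l,k}(a)\|_\cE$ has integral at most $C$. Outside a set of $a\in(0,1]$ of measure at most $C\lambda^{-2}$, we therefore have $\Gamma(a)\le\lambda^2$, and \eqref{stepexp} holds in $\cE$. This exceptional set depends only on $S'$, so $\Pi$ avoids it with probability at least $1-C/\lambda$.

Suppose that $\Pi$ avoids it and that \eqref{goodpair} holds. Then $r_j=\gamma'_{a_j}$ for some $a_j\in\Pi\cap(0,1]$, $0\le j\le m$. Let $z_0=0$, and let $z=(z_1,\dots,z_m)$ with $z_j\in\C^d$, $|z_j|\le\lambda^{-3}$. The control
\[
\omega^z=\sum_{j=1}^m(z_j-z_{j-1})\one_{[r_{j-1},\infty)}
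\]
has the form required in Lemma \ref{gauss}, with $c_i=\sum_j(z_j-z_{j-1})\cdot\dot\phi_i(a_{j-1})$. Here $|c_i|\le3m\lambda^{-3}$ and $\sum_l2^{l/4}\|V_l\|_\cE\le2m/\lambda$. We conclude that, with probability $1-o(1)$,
\begin{equation}\label{stepbound}
r_m\le h\quad\text{and}\quad U_{r_m}(\omega^z)\ge\tfrac1{40}\quad\text{for all such }z .
\end{equation}

\medskip\noindent\emph{Step 4. Complex times.}
Let $t\in\C^{m+1}$ with $\max|t_i|<3\bar h$, and let $|z_i|<1$. Starting from $(X_s,I)$, run \eqref{control} with the constant control $z_i$ for the complex time $t_i$, successively for $i=0,\dots,m$. Denote the final value of $G$ by $\mathbf G(t,z)$. Since $K^2\bar h=o(1)$, this is a well defined holomorphic function with $\|\mathbf G\|\le2$. It depends only on the frozen past.

If $t$ is the vector of gaps from Step 2 and lies in $[0,\bar h]^{m+1}$, then $\mathbf G(t,z)=G_{r_m}(\omega^z)$. The density of $t/\bar h$ is at least $e^{-m-1}$ on $[0,1]^{m+1}$. Hence \eqref{stepbound} implies, for large $n$ and $|z_i|\le\lambda^{-3}$,
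\[
\int_{[0,1]^{m+1}}\Theta(\mathbf G(\bar ht,z))\,\dd t\ge\frac1{80}.
\]
By Lemma \ref{harnack}, $\Theta(\mathbf G(t,z))\ge c_0:=c_m/80$ for $\max|t_i|\le\bar h$. Since $\cZ$ is symmetric, $E_q\in Q\C^d$ for $q\in\cZ$. We obtain
\begin{equation}\label{polydisc}
|\mathbf G(t,z)E_q|_*\le Ce^{(1-c_0)n'}\qquad\text{for }q\in\cZ,\quad|t_i|\le\bar h,\quad|z_i|\le\lambda^{-3}.
\end{equation}

\medskip\noindent\emph{Step 5. Extraction of the Fourier modes.}
Let $0<|k|\le N$, and take $q_i$, $j_i$, $j$ from Lemma \ref{lattice}. For $1\le i\le m$ choose $z_i$ with $Qz_i=\zeta_iE_{q_i}$, where $\zeta_i\in\C$ and $|\zeta_i|\le c\lambda^{-3}$. By \eqref{bracket},
\[
F(Y+\zeta E_q)=F(Y)+\zeta(\nu\Delta E_q+\mathsf P_KT_qY),\qquad DF(Y+\zeta E_q)=DF(Y)+\zeta\mathsf P_KT_q .
\]
So the $i$-th stage in the definition of $\mathbf G$ is the time-one map of a vector field that is linear in the pair $(t_i,\rho_i)$, where $\rho_i=t_i\zeta_i$. Therefore $\mathbf G$ is a holomorphic function of $(t,\rho)$ near the origin, and at $t=0$ this function equals
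\[
e^{-\rho_1\mathsf P_KT_{q_1}}\cdots e^{-\rho_m\mathsf P_KT_{q_m}} .
\]
Distinct monomials in $(t,\rho)$ give distinct monomials in $(t,\zeta)$. Hence the coefficient of $\prod_{i=1}^m(t_i\zeta_i)^{j_i}$ in the Taylor series of $\mathbf GE_{q_0}$ is
\[
\frac{(-1)^j}{j_1!\cdots j_m!}\,T_{q_1}^{j_1}\cdots T_{q_m}^{j_m}E_{q_0}=\frac{(-1)^j\alpha_k}{j_1!\cdots j_m!}\,E_k .
\]
We have dropped $\mathsf P_K$ because all the frequencies involved are at most $CN<K$. Cauchy's inequality and \eqref{polydisc} give
\[
|E_k|_*\le Ce^{(1-c_0)n'}\big(CN\lambda^3/\bar h\big)^{CN}.
\]
By \eqref{rel} the last factor is $e^{o(n)}$. This proves \eqref{goal}.
\end{proof}

\section{Proof of Proposition \ref{SF}}\label{S4}

\subsection{The choice of $v$ and a gradient estimate}

Take the parameters \eqref{param}. Let $\pi_n$ be the nearest point projection of $H$ onto the convex set $\{y\in H_K:\|y\|\le R\}$; it is $1$-Lipschitz. For $f:H\to[0,1]$ define
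\[
\cP_nf(y)=\E\big[\one_{\{S_{2\tau}\le1\}}f(X_{2\tau})\big],\qquad\text{where }X\text{ solves \eqref{Gal} with }X_0=\pi_ny .
\]

\begin{lemma}\label{gradient}
There is $C_1\ge1$ such that, for all large $n$ and all Lipschitz $f:H\to[0,1]$,
\[
\Lip(\cP_nf)\le C_1e^{2n}+e^{-3}\Lip(f).
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $f$ is $C^1$ on $H_K$. It suffices to bound the derivative with respect to $X_0$ in a unit direction $\xi\in H_K$, at a point with $\|X_0\|\le R$. Take $s$ from Proposition \ref{key} and fix a path of $S$ with $S_{2\tau}\le1$. Following \cite{HM}, let
\[
v=\cA_s^*(\cM_s+\beta)^{-1}J_{0,s}\xi\quad\text{on }[0,S_s],\qquad v=0\quad\text{afterwards}.
\]
The Malliavin derivative of $X_{2\tau}$ in the direction $v$ is $J_{s,2\tau}\cA_sv$. The residual is therefore
\[
\rho:=J_{0,2\tau}\xi-J_{s,2\tau}\cA_sv=J_{s,2\tau}\cR_sJ_{0,s}\xi .
\]
By \eqref{Jbound} and $2\tau-s\ge\tau$,
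\[
\|\rho\|\le C\big(\tau^{1/4}+e^{-\nu N^2\tau}+\|\mathsf P_N\cR_s\|\big).
\]
By \eqref{rel} and Proposition \ref{key}, the expectation of the right side is at most $e^{-3}$ for large $n$.

By \eqref{Jbound} and $S_s\le1$, the operators $J_{0,s}$, $\cD_aJ_{0,s}$ and $\cD_a\cA_s$ have norm at most $C$. Also $\|\cA_s^*(\cM_s+\beta)^{-1/2}\|\le1$ and $\|(\cM_s+\beta)^{-1/2}\|\le\beta^{-1/2}$. Dropping the indices and writing $\mathcal S=(\cM+\beta)^{-1}$, we have
\[
\cD v=(\cD\cA)^*\mathcal SJ\xi-\cA^*\mathcal S\big((\cD\cA)\cA^*+\cA(\cD\cA)^*\big)\mathcal SJ\xi+\cA^*\mathcal S(\cD J)\xi .
\]
Hence $\|v\|_{L^2}+\sup_a\|\cD_av\|_{L^2}\le C/\beta$, and $\cD_av=0$ for $a>1$. The Skorokhod integral satisfies $\E^W|\int v\,\dd W|^2\le\E^W\|v\|_{L^2}^2+\E^W\int\|\cD_av\|_{L^2}^2\dd a$ \cite[Section 1.3]{Nu}. Integration by parts now gives
\[
\big|\E^W\langle\nabla f(X_{2\tau}),J_{0,2\tau}\xi\rangle\big|\le\Big|\E^Wf(X_{2\tau})\int v\,\dd W\Big|+\Lip(f)\E^W\|\rho\|\le\frac C\beta+\Lip(f)\E^W\|\rho\| .
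\]
It remains to integrate over $\{S_{2\tau}\le1\}$.
\end{proof}

\subsection{The iteration}

We now write $K_n,\tau_n$ for $K,\tau$. Fix $t>0$ and $A\ge1$, and take $R=R_A\vee1$ from Lemma \ref{pathwise}. Let $0<T\le\min(t,T_A,1)$ and put
\[
s_n=T-2\sum_{j\ge n}\tau_j,\qquad p_T=\PP\Big(S_T>1\ \text{ or }\ \sup_{r\le T}|L_r|>1\Big).
\]
The series converges, and $s_n\uparrow T$. Let $n_0$ be so large that $s_{n_0}\ge T/2$ and that Lemma \ref{gradient} and the last part of Lemma \ref{galerkin} apply to all $n\ge n_0$.

Let $f:H\to[0,1]$ be Lipschitz, and let $n_1>n_0$ satisfy $\Lip(f)\le e^{2n_1}$. Define $f_{n_1}=f$ and $f_n=\cP_nf_{n+1}$ for $n_0\le n<n_1$. These functions take values in $[0,1]$. Since $1+2e^{-1}<2$, Lemma \ref{gradient} and downward induction give
\begin{equation}\label{Lipn}
\Lip(f_n)\le2C_1e^{2n},\qquad n_0\le n\le n_1 .
\end{equation}

Let $w$ solve \eqref{NS} with $\|w_0\|\le A$. Set
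\[
\Omega_n=\Big\{S_{s_n}\le1,\ \sup_{r\le s_n}|L_r|\le1\Big\},\qquad a_n(w_0)=\E\big[\one_{\Omega_n}f_n(w_{s_n})\big].
\]
Let $X$ solve \eqref{Gal} on $[s_n,s_{n+1}]$ with $K=K_n$, with the same noise as $w$, and with $X_{s_n}=\pi_nw_{s_n}$. The increments of $(S,L)$ after $s_n$ are independent of the past, so
\[
a_n(w_0)=\E\big[\one_{\Omega_n}\one_{\{S_{s_{n+1}}-S_{s_n}\le1\}}f_{n+1}(X_{s_{n+1}})\big].
\]
On $\Omega_{n+1}$ both indicators equal $1$. On this event, Lemma \ref{pathwise}(2) gives $\|w_r\|\le R$ and $\|w_r-\mathsf P_{K_n}w_r\|\le Re^{-\nu TK_n/4}$ for $r\in[s_n,s_{n+1}]$. In particular $\pi_nw_{s_n}=\mathsf P_{K_n}w_{s_n}$. By Lemma \ref{galerkin} and \eqref{Lipn},
\[
|a_{n+1}(w_0)-a_n(w_0)|\le Ce^{2n-\nu TK_n/4}+\PP(\Omega_n\setminus\Omega_{n+1}).
\]
Summing over $n$, we get
\[
|P_{s_{n_1}}f(w_0)-a_{n_0}(w_0)|\le\epsilon(n_0)+2p_T,\qquad\epsilon(n_0)=C\sum_{n\ge n_0}e^{2n-\nu Tn^{1+\delta}/4}.
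\]
By \eqref{Lipn} and Lemma \ref{pathwise}(1), $a_{n_0}$ is Lipschitz on $\{\|w_0\|\le A\}$ with constant $2C_1C_Ae^{2n_0}$. Hence, for $\|w_0\|,\|w_0'\|\le A$,
\[
|P_{s_{n_1}}f(w_0)-P_{s_{n_1}}f(w_0')|\le2C_1C_Ae^{2n_0}\|w_0-w_0'\|+2\epsilon(n_0)+4p_T .
\]
The right side depends neither on $n_1$ nor on $f$. The solution is almost surely continuous at $T$, so we can let $n_1\to\infty$. The supremum over Lipschitz $f:H\to[0,1]$ is the total variation distance, which does not increase from time $T$ to time $t$. Thus
\[
\|P_t(w_0,\cdot)-P_t(w_0',\cdot)\|_\TV\le2C_1C_Ae^{2n_0}\|w_0-w_0'\|+2\epsilon(n_0)+4p_T .
\]
Choose $T$ so that $p_T$ is small, then $n_0$ so that $\epsilon(n_0)$ is small, and finally take $\|w_0-w_0'\|$ small. This proves Proposition \ref{SF}.\qed

\section{Proof of Proposition \ref{SING}}\label{S5}

\begin{lemma}\label{entropy}
For every $A\ge1$ there is $c_A>0$ with the following property. Let $0<t\le A$, $\kappa t^2<c_A$ and $\|w_0\|\le A$. Let $\mu$ be a probability measure on $H$ and let $\eps\in(0,1)$. Then there are $w_0'\in H$ and a Borel set $O\subset H$ such that
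\[
\|w_0'-w_0\|\le\eps,\qquad\mu(O)\le\eps,\qquad P_t(w_0',O)\ge\PP\Big(\sup_{s\le t}|L_s|\le A\Big)-\eps .
\]
\end{lemma}

\begin{proof}
Take $\kappa'>\kappa$ with $\kappa't^2<c_A$, and let $l\to\infty$ along a sequence on which $\Phi(e^l)\le\kappa'l$. Then $\int(1\wedge e^lu)\,\nu_S(\dd u)\le2\kappa'l$. The number of jumps of $S$ in $[0,t]$ that exceed $e^{-l}$ is thus Poisson with mean at most $2\kappa'tl$. The other jumps contribute to $L$ a martingale with second moment at most $2d\kappa'tle^{-l}$. By the inequalities of Chebyshev and Doob, with probability $1-o(1)$ the path $L$ is uniformly within $e^{-l/3}$ of a step path with at most $3\kappa'tl$ jumps.

Round the jump times of this step path up to multiples of $t/\lceil e^l\rceil$, and round its values to $e^{-l}\Z^d$. For large $l$ we obtain a deterministic family $\mathcal W$ of step paths bounded by $A+1$, with
\[
\#\mathcal W\le\exp(C_2\kappa'tl^2),\qquad C_2=C_2(d),
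\]
and with the following property. On $\{\sup_{s\le t}|L_s|\le A\}$, outside an event of probability $o(1)$, some $\omega\in\mathcal W$ satisfies $|L_t-\omega_t|+\|L-\omega\|_{L^8(0,t)}\le e^{-l/9}$. For $\|y\|\le\eps$, let $O(y)$ be the union of the closed balls of radius $e^{-l/10}$ centred at $w_t(w_0+y,\omega)$, $\omega\in\mathcal W$. By Lemma \ref{pathwise}(1), uniformly in $y$,
\[
P_t(w_0+y,O(y))\ge\PP\Big(\sup_{s\le t}|L_s|\le A\Big)-o(1).
\]

Let $C_3=C_{A+1}$ be the constant of Lemma \ref{pathwise} and define $N$ by $C_3tN^2=l/20$. Choose $y$ uniformly at random in the ball of radius $\eps$ of $H_N$. For large $l$ we have $\dim H_N\ge N^2$. Fix $u\in H$ and $\omega\in\mathcal W$. By Lemma \ref{pathwise}(3), the set of $y$ with $\|w_t(w_0+y,\omega)-u\|\le e^{-l/10}$ has diameter at most $2C_3e^{-l/20}$. Its probability is therefore at most
\[
\big(2C_3e^{-l/20}/\eps\big)^{N^2}\le e^{-lN^2/30}.
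\]
We sum over $\omega$ and integrate over $u$ with respect to $\mu$. This gives
\[
\E_y\,\mu(O(y))\le\exp\Big(\Big(C_2\kappa't-\frac1{600\,C_3t}\Big)l^2\Big).
\]
With $c_A=1/(600\,C_2C_3)$ the right side tends to $0$. So for large $l$ there is $y$ such that $w_0'=w_0+y$ and $O=O(y)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SING}]
(1) Take $A=1$, and let $t\le1$ be so small that $\kappa t^2<c_A$ and $\PP(\sup_{s\le t}|L_s|\le1)\ge\frac34$. Apply Lemma \ref{entropy} with $w_0=0$, $\mu=P_t(0,\cdot)$ and $\eps=2^{-j-2}$, $j\ge1$. We get points $y_j\to0$ and sets $O_j$. Their union $O$ satisfies $P_t(0,O)\le\frac14$ and $P_t(y_j,O)\ge\frac12$ for all $j$. So $P_t\one_O$ is discontinuous at $0$.

(2) By Lemma \ref{pathwise}(1), $P_t$ is Feller, so $w_0\mapsto\|P_t(w_0,\cdot)-\mu\|_\TV$ is lower semicontinuous. The set where it exceeds $1-1/j$ is therefore open. This set is dense, because for $\kappa=0$ Lemma \ref{entropy} applies with arbitrarily large $A$. Baire's theorem completes the proof.
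\end{proof}

\section{Proof of Proposition \ref{RET}}\label{S6}

Let $\xi_i=\log(1+S_i-S_{i-1})$, $i\ge1$. These variables are independent and identically distributed.

\begin{lemma}\label{slow}
For every $w_0\in H$ and $R>0$ there are $C_4,c>0$ such that
\[
\PP(\sigma_R>n)\ge c\,\PP\Big(\xi_1\ge C_4n+\max_{2\le i\le n}\xi_i\Big),\qquad n\ge2 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=1+\max_{k\in\cZ}|k|^2$ and $\mathcal I(w)=\Lambda\|w\|_{-1}^2-\|w\|^2$. Comparing energy with enstrophy in this way is classical for the deterministic equation; see \cite{CFKM}. The nonlinearity conserves $\mathcal I$. We also have $|\mathcal I(w)|\le\Lambda\|w\|^2$, $\mathcal I(Qz)\ge c|z|^2$, and
\[
D\mathcal I(w)[\nu\Delta w]+2\nu\Lambda\mathcal I(w)=2\nu\sum_k|k|^{-2}(\Lambda-|k|^2)^2|w_k|^2\ge0 .
\]
For fixed $S$ and $s\le t$, It\^o's formula therefore gives
\begin{equation}\label{Iineq}
e^{2\nu\Lambda t}\mathcal I(w_t)\ge e^{2\nu\Lambda s}\mathcal I(w_s)+Z_t-Z_s+c\sum_{s<r\le t}|L_r-L_{r-}|^2,
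\end{equation}
where $Z_t=\int_0^te^{2\nu\Lambda r}D\mathcal I(w_{r-})[Q\,\dd L_r]$ is a square integrable martingale.

Fix a path of $S$ with $\xi_1\ge C_4n+\max_{2\le i\le n}\xi_i$, where $C_4$ is large, and put $u=S_1$. Then $u\ge e^{C_4n}-1$ and $S_n-S_1\le2nue^{-C_4n}\le u$. By \eqref{Iineq} on $[0,1]$ and Lemma \ref{moments},
\[
\E^W\mathcal I(w_1)\ge2c_1u,\qquad\E^W\mathcal I(w_1)^2\le Cu^2 .
\]
The Cauchy--Schwarz inequality gives $\PP^W(\mathcal I(w_1)\ge c_1u)\ge c_2$. Here $c_1,c_2>0$ depend neither on $n$ nor on $C_4$, once $C_4$ is large in terms of $\|w_0\|$. By Doob's inequality and Lemma \ref{moments},
\[
\PP^W\Big(\sup_{1\le t\le n}|Z_t-Z_1|\ge\frac{c_1u}2\Big)\le Ce^{4\nu\Lambda n}\,\frac{S_n-S_1}u\le Cne^{(4\nu\Lambda-C_4)n}\le\frac{c_2}2 .
\]
So with $\PP^W$-probability at least $c_2/2$, \eqref{Iineq} with $s=1$ yields
\[
\Lambda\|w_t\|^2\ge\mathcal I(w_t)\ge\tfrac12c_1ue^{-2\nu\Lambda n}>\Lambda R^2\qquad\text{for all }t\in[1,n].\qedhere
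\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{RET}]
Suppose that $\E\sigma_R<\infty$ but $\E\xi_1=\infty$. As in \cite{Er}, we use the truncated mean $\varphi(y)=\E(\xi_1\wedge y)$. Both $\varphi(y)$ and $y/\varphi(y)$ are non-decreasing, and $\varphi(y)\to\infty$. We have $\PP(\xi_1>y/2)\le2\varphi(y)/y$. So for large $y$ and $2\le n\le y/(4\varphi(y))$,
\[
C_4n\le\frac y2,\qquad\PP\Big(\max_{2\le i\le n}\xi_i\le\frac y2\Big)\ge\frac12 .
\]
Condition on $\xi_1=y$ in Lemma \ref{slow} and sum over $n$. This shows that $\E[\xi_1/\varphi(\xi_1);\,\xi_1>1]<\infty$. Choose $y_0$ with $\E[\xi_1/\varphi(\xi_1);\,\xi_1>y_0]\le\frac12$. By the two monotonicity properties, $(\xi_1\wedge y)/\varphi(y)\le\xi_1/\varphi(\xi_1)$ on $\{\xi_1>0\}$. Hence $\varphi(y)\le y_0+\frac12\varphi(y)$ for all $y$, a contradiction. So $\E\xi_1<\infty$, which is \eqref{logmom}.

Suppose now that $\E r^{\sigma_R}<\infty$ with $r>1$. Then $\E\xi_1<\infty$, so $\PP(\max_{2\le i\le n}\xi_i\le n)\to1$. Lemma \ref{slow} gives $\PP(\xi_1\ge(C_4+1)n)=O(r^{-n})$. Thus $\E(1+S_1)^q=\E e^{q\xi_1}<\infty$ for small $q>0$, which is \eqref{powmom}.
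\end{proof}

\appendix

\section{Proof of Lemma \ref{gauss}}

\emph{Step 1.} We show that
\begin{equation}\label{CM}
U(V)\ge\tfrac18\qquad\text{for }V=\sum_ic_i\psi_i\ \text{ with }\ \sum_i|c_i|^2\le1 .
\end{equation}
Let $(g_i')$ be an independent copy of $(g_i)$. Put $G_l=\sum_{i\in I_l}g_i\psi_i$ and $G_l'=\sum_{i\in I_l}g_i'\psi_i$, so that $\E\|G_l\|^2\le\eps_0^22^{-l}$. Let $k_l=l+l_0$, with an integer $l_0\ge1$ to be chosen, and define
\[
f(\zeta)=\sum_{l\ge0}\big(G_l\cos k_l\zeta+G_l'\sin k_l\zeta\big),\qquad\Sigma=\sum_{l\ge0}e^{3k_l/10}\big(\|G_l\|+\|G_l'\|\big).
\]
Since $e^{3/10}<\sqrt2$, we have $\E\Sigma\le C(l_0)\eps_0$. Once $l_0$ is fixed, we choose $\eps_0<\frac14$ so that $\PP(\Sigma\ge\frac12)\le\frac1{100}$. In particular $\|V\|<\frac12$.

On $\{\Sigma<\frac12\}$, the function $U\circ f$ is continuous, $2\pi$-periodic and non-negative on the strip $0\le\operatorname{Im}\zeta\le\frac3{10}$, and it is superharmonic inside. Its horizontal mean is thus a non-negative concave function of the height. So the mean at height $\frac15$ is at least one third of the mean at height $0$. By the rotation invariance of $(g_i,g_i')$, the law of $f(\zeta)$ depends only on $\operatorname{Im}\zeta$. Writing $\mathrm i=\sqrt{-1}$, we obtain
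\[
\E\,U(f(\mathrm i/5))\ge\tfrac13\big(\tfrac12-\tfrac1{100}\big).
\]

Let $\varsigma_l=\sinh(k_l/5)$ and $V'=\sum_l\varsigma_l(G_l+\mathrm iG_l')$. For $i\in I_l$, the coefficients of $\psi_i$ in $f(\mathrm i/5)$ and in $V+V'$ are, respectively,
\[
(1+\varsigma_l^2)^{1/2}g_i+\mathrm i\varsigma_lg_i'\qquad\text{and}\qquad c_i+\varsigma_l(g_i+\mathrm ig_i').
\]
The relative entropy of the first Gaussian sequence with respect to the second is at most
\[
\frac14\sum_l2^l\varsigma_l^{-4}+\frac1{2\varsigma_0^2}.
\]
Since $e^{4/5}>2$, this tends to $0$ as $l_0\to\infty$. By Pinsker's inequality we can fix $l_0$ so that the two laws are within $\frac1{100}$ in total variation.

The law of $V'$ is invariant under multiplication by complex numbers of modulus one, and $\|V'\|\le\Sigma$. Applying the mean value inequality to $\zeta\mapsto U(V+\zeta V')$ on $\{\|V'\|<\frac12\}$, we get $\E\,U(V+V')\le U(V)+\frac1{100}$. Altogether,
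\[
U(V)\ge\tfrac13\big(\tfrac12-\tfrac1{100}\big)-\tfrac2{100}>\tfrac18 .
\]

\emph{Step 2.} Let $V_l$ be as in the lemma, and put $\tilde f(\zeta)=\sum_l\zeta^{l+1}V_l$. For $|\zeta|\le2^{1/4}$ we have $\|\tilde f(\zeta)\|<1$. For $|\zeta|\le\frac12$, the squared moduli of the coefficients of $\tilde f(\zeta)$ have sum at most $\sum_l2^l4^{-l-1}<1$, so $U(\tilde f(\zeta))\ge\frac18$ by \eqref{CM}. The minimum principle in the annulus $\frac12<|\zeta|<2^{1/4}$ gives
\[
U(\tilde f(1))\ge\frac18\cdot\frac{\log2^{1/4}}{\log2^{5/4}}=\frac1{40}.
\]
This proves the lemma.\qed

\section{Proof of Lemma \ref{harnack}}

It suffices to treat one complex variable, since the inequality can then be applied in each variable in turn. Let $U\ge0$ be continuous and superharmonic in $\{|\zeta|<3\}$, and let $D=\{|\zeta-\mathrm i|\le\frac12\}$. The Poisson kernel of the half-disc $\{|\zeta|<2,\ \operatorname{Im}\zeta>0\}$ is bounded below on $D\times[0,1]$. Hence $U\ge c\int_0^1U$ on $D$. The harmonic measure of $\partial D$ in $\{|\zeta|<2\}\setminus D$ is bounded below on $\{|\zeta|\le1\}\setminus D$. The minimum principle then gives $U\ge c'\int_0^1U$ on $\{|\zeta|\le1\}$.\qed

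\begin{thebibliography}{99}

\bibitem{BT} C. Bardos and L. Tartar, Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines, \emph{Arch. Rational Mech. Anal.} 50 (1973).

\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001).

\bibitem{CFKM} P. Constantin, C. Foias, I. Kukavica and A. Majda, Dirichlet quotients and 2D periodic Navier--Stokes equations, \emph{J. Math. Pures Appl.} 76 (1997).

\bibitem{DPSZ} Z. Dong, X. Peng, Y. Song and X. Zhang, Strong Feller properties for degenerate SDEs with jumps, arXiv:1312.7380.

\bibitem{DXZ} Z. Dong, L. Xu and X. Zhang, Invariant measures of stochastic 2D Navier--Stokes equations driven by $\alpha$-stable processes, \emph{Electron. Commun. Probab.} 16 (2011).

\bibitem{Er} K. B. Erickson, The strong law of large numbers when the mean is undefined, \emph{Trans. Amer. Math. Soc.} 185 (1973).

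\bibitem{FT} C. Foias and R. Temam, Gevrey class regularity for the solutions of the Navier--Stokes equations, \emph{J. Funct. Anal.} 87 (1989).

\bibitem{HM} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{HW} P. Hartman and A. Wintner, On the infinitesimal generators of integral convolutions, \emph{Amer. J. Math.} 64 (1942).

\bibitem{HPWZ} J. Huang, X. Peng, X. Wang and J. Zhang, Ergodicity for stochastic 2D Boussinesq equations with a highly degenerate pure jump L\'evy noise, arXiv:2503.18045.

\bibitem{KS} V. Knopova and R. L. Schilling, A note on the existence of transition probability densities for L\'evy processes, arXiv:1003.1419.

\bibitem{KNS} S. Kuksin, V. Nersesyan and A. Shirikyan, Exponential mixing for a class of dissipative PDEs with bounded degenerate noise, \emph{Geom. Funct. Anal.} 30 (2020).

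\bibitem{LW} T. L. Lai and C. Z. Wei, Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems, \emph{Ann. Statist.} 10 (1982).

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995).

\bibitem{LX} Z. Liu and S. Xiang, A note on the strong Feller property via the moment method, arXiv:2605.26439.

\bibitem{LXZ} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic Navier--Stokes equation with localized noise, arXiv:2608.28964.

\bibitem{MT} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, Local dimension-free estimates for volumes of sublevel sets of analytic functions, \emph{Israel J. Math.} 133 (2003).

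\bibitem{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{PZZ} X. Peng, J. Zhai and T. Zhang, Ergodicity for 2D Navier--Stokes equations with a degenerate pure jump noise, arXiv:2405.00414.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\bibitem{SXX} X. Sun, Y. Xie and L. Xu, Exponential mixing for SPDEs driven by highly degenerate L\'evy noises, \emph{Illinois J. Math.} 63 (2019), 75--102.

\bibitem{WYZZ} J. Wang, H. Yang, J. Zhai and T. Zhang, Accessibility of SPDEs driven by pure jump noise and its applications, arXiv:2209.04875.

\bibitem{WZH} X. Wang, J. Zhang and J. Huang, Ergodicity for the fractional magneto-hydrodynamic equations driven by a degenerate pure jump noise, arXiv:2504.21350.

\bibitem{ZH} J. Zhang and J. Huang, Unique ergodicity for strongly damped stochastic wave equations under finite-rank pure-jump L\'evy forcing, arXiv:2610.09521.

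\bibitem{Zh} X. Zhang, Densities for SDEs driven by degenerate $\alpha$-stable processes, \emph{Ann. Probab.} 42 (2014).

\bibitem{Zhao} M. Zhao, Exponential mixing for the 2D Navier--Stokes equation in a bounded domain with localized degenerate noise, arXiv:2612.48902.

\end{thebibliography}

\end{document}
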